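\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,mathabx}

\newcommand{\cc}[1]{\mathbf C^{#1}}
\newcommand{\rr}[1]{\mathbf R^{#1}}
\newcommand{\nn}[1]{\mathbf N^{#1}}
\newcommand{\op}{\operatorname{Op}_{\mathfrak V}}
\newcommand{\aw}{\operatorname{Op}_{\mathfrak V}^{\operatorname{aw}}}
\newcommand{\awR}{\operatorname{Op}_{\mathfrak V,R}^{\operatorname{aw}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Anti-Wick representations of continuous operators]
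{Anti-Wick representations of all continuous operators on spaces of
power series expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every continuous operator on the Bargmann image of a
Pilipovi\'c space, of any order, is an anti-Wick operator given by an
improper integral. The symbol can be taken entire and in the same class as
the kernel. Convergence holds coefficientwise on the whole space. It can
always be made locally uniform exactly when the order is less than
$\flat_1$. The same condition characterizes the Pilipovi\'c spaces on which
every continuous operator is a Toeplitz operator with absolutely convergent
integrals. We also find, for every order, the largest solid symbol class
whose Wick and anti-Wick operators agree and are continuous.
\end{abstract}

\maketitle

\section{Introduction}\label{sec0}

The Bargmann transform turns operators acting on functions on $\rr d$ into
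operators acting on power series in $d$ complex variables. Important
examples of the latter are the Wick and anti-Wick operators
\begin{align}
\op(a)F(z)&=\int_{\cc d}a(z,w)F(w)e^{(z,w)}\,d\mu(w),\notag\\
\aw(a)F(z)&=\int_{\cc d}a(w,w)F(w)e^{(z,w)}\,d\mu(w),\label{AW}
\end{align}
where $\mu$ is the Gaussian measure and $a$ is a power series in
$(z,\overline w)$. (See Section \ref{sec1} for notation.) The Wick symbol of
an operator is obtained from its kernel by a multiplication. To find an
anti-Wick symbol one has to solve a backward heat equation. Berezin
\cite{Be} gave formulae for this when the symbols are polynomials, and
asymptotic versions are found in \cite{TTW}.

Let $V$ be one of the spaces $\cA_s(\cc d)$ or $\cA_{0,s}(\cc d)$, the
Bargmann images of the Pilipovi\'c spaces of order $s$ (see \cite{To17}).
In \cite{To21}, Toft identified the class $\cB_V$ of kernels of continuous
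operators on $V$. He also introduced a subclass $\cC_V$, and proved that
\begin{equation}\label{Toft}
\aw(\cC_V)=\op(\cC_V)\subseteq\op(\cB_V)=\cL(V)
\end{equation}
when $s<\frac12$ or $V=\cA_{0,1/2}$. This leaves open whether the remaining
operators in $\cL(V)$ are anti-Wick operators, whether $\cC_V$ is optimal,
and what holds for larger $s$.

Arbitrary operators have earlier been given anti-Wick symbols by allowing
singular objects. This idea goes back to Sudarshan \cite{Su}. Rozenblum and
Vasilevski \cite{RV} use sesquilinear forms as symbols, and Amour, Lerner
and Nourrigat \cite{ALN} use Gelfand--Shilov generalized functions. For
function symbols, Grudsky and Vasilevski \cite[Theorem 3.7]{GV} showed that
every bounded diagonal matrix comes from a radial symbol in the sense of
moments. The domain problems that arise there are discussed in \cite{RRS}.
Lin, Lu and Zu \cite{LLZ} recently characterized the operators on the Fock
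space of one variable which have bounded symbols.

\medspace

In this paper we answer the three questions above. We read \eqref{AW} as
the limit of the integrals over the balls $|w|\le R$. We then prove that for
\emph{every} order $s$, and for \emph{every} $T\in\cL(V)$, there is an entire
symbol $a\in\cB_V$ such that
\begin{equation}\label{Main}
TF(z)=\lim_{R\to\infty}\int_{|w|\le R}a(w,w)F(w)e^{(z,w)}\,d\mu(w),
\qquad F\in V.
\end{equation}
The limit exists for each Taylor coefficient, and it is locally uniform in
$z$ when $F$ is a polynomial. If $s<\flat_1$, that is, if $V$ consists of
functions of order less than one, then it is locally uniform for all
$F\in V$. If $s\ge\flat_1$, this last property already fails for a rank one
projection, whichever locally integrable symbol is used (see Theorem
\ref{ThmMain}).

The threshold is a case of a sharp result for two spaces. For instance,
every continuous form on $\cA_{\flat_{\sigma_1}}\times\cA_{\flat_{\sigma_2}}$
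is an anti-Wick form, if and only if
$$
\frac1{\sigma_1}+\frac1{\sigma_2}>2
$$
(see Theorem \ref{ThmForms}). It also follows that every continuous operator
from a Pilipovi\'c space to its dual is a Toeplitz operator with absolutely
convergent integrals, if and only if $s<\flat_1$ (see Theorem \ref{ThmToep}).

The symbol in \eqref{Main} is not unique. In fact, the anti-Wick
quantization of polynomials has no continuous extension to $\cB_V$, so
\eqref{Main} is not a consequence of an extension of the correspondence in
\eqref{Toft}. We determine how far that correspondence does extend. For
every $s$ we describe the largest solid class $\cD_V$ such that
$$
\aw(\cD_V)=\op(\cD_V)\subseteq\cL(V).
$$
In the range of \eqref{Toft} we have
$\cC_V\subsetneq\cD_V\subsetneq\cB_V$ (see Theorem \ref{ThmD}).

\medspace

The analysis behind \eqref{Main} concerns a complex moment problem. It is
classical that moment problems have rapidly decreasing solutions (see
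\cite{Du,EV}), and this alone gives each matrix some function symbol on
polynomials. The role of quasi-analyticity for solutions with prescribed
decay is also well known (see \cite{De,Pe}). We need solutions which are
entire, which obey the coefficient estimates of $\cB_V$, and which
represent $T$ on all of $V$. We build them from complex Gaussians, one for
each homogeneous block of the matrix. The cut-off in Lemma \ref{LemNu} is a
device familiar from Borel--Ritt constructions, and our negative result is
an argument of Carleman type.

The paper is organized as follows. Section \ref{sec1} contains the
definitions. In Section \ref{sec2} we construct symbols for single blocks.
In Section \ref{sec3} we sum these symbols, and prove \eqref{Main} and its
sharpness. The class $\cD_V$ is treated in Section \ref{sec4}, and Toeplitz
operators on $\rr d$ in Section \ref{sec5}.

\section{Preliminaries}\label{sec1}

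In this section we fix notation and state the results from \cite{To21}
which we use. We write $f\lesssim g$ when $f\le Cg$ for a constant $C$.

\subsection{Spaces of power series expansions}

Let $(z,w)=\sum z_j\overline w_j$, let $\lambda$ be the Lebesgue measure on
$\cc d$, and let $d\mu=\pi^{-d}e^{-|w|^2}d\lambda$. The monomials
$e_\alpha(z)=z^\alpha/\sqrt{\alpha!}$ form an orthonormal basis of the
space $A^2$ of entire functions in $L^2(\mu)$. We write formal power series
as
$$
F=\sum c(F;\alpha)e_\alpha,\qquad
a(z,w)=\sum c(a;\alpha,\beta)e_\alpha(z)e_\beta(\overline w).
$$
The symbol $a$ is called \emph{entire} if its series converges everywhere.

The order $s$ belongs to $[0,\infty]$ or is one of the symbols
$\flat_\sigma$, $\sigma>0$. The latter increase with $\sigma$, exceed the
real numbers below $\frac12$, and are less than $\frac12$. For $r>0$ and
$n\in\mathbf N=\{0,1,\dots\}$, let
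$$
\vartheta_r(n)=
\begin{cases}
e^{rn^{1/(2s)}},& s\in(0,\infty),\\
r^nn!^{1/(2\sigma)},& s=\flat_\sigma,\\
(1+n)^r,& s=\infty.
\end{cases}
$$
These weights increase with $r$, and each of them has a positive lower
bound. There is a constant $b=b(s)\ge1$ such that
\begin{equation}\label{W}
\vartheta_r(m+n)\le\vartheta_{br}(m)\vartheta_{br}(n),\qquad
\vartheta_r(m)\vartheta_r(n)\le\vartheta_{br}(m+n).
\end{equation}
The Roumieu space $\cA_s$ (the Beurling space $\cA_{0,s}$) consists of all
$F$ such that $|c(F;\alpha)|\lesssim1/\vartheta_r(|\alpha|)$ for some (every)
$r>0$. It carries the inductive (projective) limit topology. Since
$\alpha!\le|\alpha|!\le d^{|\alpha|}\alpha!$, these are the spaces in
\cite{To21}. We let $\cA_0$ be the space of polynomials, with its finest
locally convex topology. Throughout, $V$ is one of the spaces
\begin{equation}\label{Spaces}
\cA_s,\quad 0\le s<\infty,\qquad\text{or}\qquad\cA_{0,s},\quad 0<s\le\infty.
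\end{equation}
It is continuously embedded in $A^2$, and Taylor series converge in $V$.
The space $\cA_{\flat_1}$ consists of the entire functions of exponential
type, and it is dual to the space of all entire functions under the $A^2$
form.

We call $V$ \emph{small} if $s<\frac12$ or $V=\cA_{0,1/2}$. For small $V$ we
put
$$
q(V)=
\begin{cases}
\infty,& s\text{ is real and }s<\frac12,\\
1/(2\sigma),& s=\flat_\sigma,\\
0,& V=\cA_{0,1/2}.
\end{cases}
$$
Thus $s<\flat_1$, if and only if $V$ is small and $q(V)>\frac12$.

\subsection{Kernels and symbol classes}

The kernel $K$ of a sesquilinear form $\Lambda$ is given by
$c(K;\alpha,\beta)=\Lambda(e_\beta,e_\alpha)$. The kernel of an operator $T$
is that of $(TF,G)_{A^2}$. We put
$$
\|K\|_{m,n}=\Big(\sum_{|\alpha|=m,\ |\beta|=n}|c(K;\alpha,\beta)|^2\Big)^{1/2}.
$$
Consider the estimate
\begin{equation}\label{B}
\|K\|_{m,n}\lesssim\vartheta_{r_1}(n)/\vartheta_{r_2}(m).
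\end{equation}
For $V=\cA_s$, $s>0$, the class $\cB_V$ consists of all $K$ such that for
every $r_1$ there is an $r_2$ for which \eqref{B} holds. For $V=\cA_{0,s}$
we require that for every $r_2$ there is such an $r_1$. The class $\cC_V$ is
obtained by demanding that the second parameter can be chosen independently
of the first. For $V=\cA_0$, $K\in\cB_V$ means that for each $n$,
$\|K\|_{m,n}=0$ for large $m$, and $K\in\cC_V$ means that this holds
uniformly in $n$. In \cite{To21} these classes are denoted by
$\wideparen\cB_s$, $\wideparen\cB_{0,s}$, $\wideparen\cC_s$ and
$\wideparen\cC_{0,s}$. The starred classes there are their transposes, and
correspond to the adjoint operators on $V'$.

The spaces $V$, $\cB_V$ and $\cC_V$ are invariant under multiplication of
the coefficients by polynomials in the indices. In particular, \eqref{B}
may be replaced by the same bound for the individual coefficients. If $V$
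is small, then they are also invariant under multiplication by
$h^{|\alpha|}$, respectively $h^{|\alpha+\beta|}$, for every $h>0$. All of
them are \emph{solid}: they contain every series whose coefficients are
bounded in modulus by those of a member.

For a formal series $a$, the Wick operator $\op(a)$ is the operator on
$\cA_0$, with values in the formal power series, whose kernel is
$e^{(z,w)}a(z,w)$. We use two facts from \cite{To21}.
\begin{itemize}
\item A series is the kernel of an operator in the space $\cL(V)$ of
continuous linear operators on $V$, if and only if it belongs to $\cB_V$
\cite[Propositions 2.4 and 2.5]{To21}.
\item If $V$ is small, then $\op(a)\in\cL(V)$, if and only if $a\in\cB_V$
\cite[Theorem 4.8]{To21}.
\end{itemize}

We say that $a$ is \emph{dominated} by $K$ if
$$
|c(a;\alpha,\beta)|\le\max_{0\le j\le\min(|\alpha|,|\beta|)}
\|K\|_{|\alpha|-j,|\beta|-j},\qquad\alpha,\beta\in\nn d.
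$$

\begin{lemma}\label{LemDom}
If $a$ is dominated by $K\in\cB_V$, then $a\in\cB_V$.
\end{lemma}

\begin{proof}
This is clear for $s=0$. For $s>0$ we may assume that $r_2\le r_1$ in
\eqref{B}. By \eqref{W},
$$
\vartheta_{r_2/b}(m+j)\vartheta_{r_1}(n)
\le\vartheta_{r_2}(m)\vartheta_{r_1}(j)\vartheta_{r_1}(n)
\le\vartheta_{r_2}(m)\vartheta_{br_1}(n+j).
$$
Hence
$|c(a;\alpha,\beta)|\lesssim\vartheta_{br_1}(|\beta|)/\vartheta_{r_2/b}(|\alpha|)$.
\end{proof}

\subsection{Anti-Wick operators}

If $w\mapsto a(w,w)$ is locally integrable and $F$ is entire, then let
$\awR(a)F(z)$ be the integral in \eqref{Main}. For entire $G$ we have
\begin{equation}\label{Trunc}
(\awR(a)F,G)_{A^2}=\int_{|w|\le R}a(w,w)F(w)\overline{G(w)}\,d\mu(w).
\end{equation}
We put $\aw(a)F=\lim_{R\to\infty}\awR(a)F$ whenever the limit exists
coefficientwise, that is, whenever \eqref{Trunc} converges for every
$G\in\cA_0$. By the Banach--Steinhaus and Montel theorems, the convergence
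is locally uniform, if and only if \eqref{Trunc} converges for every
$G\in\cA_{\flat_1}$.

\section{Anti-Wick symbols for homogeneous blocks}\label{sec2}

In this section we construct an entire anti-Wick symbol for each block
$|\alpha|=m$, $|\beta|=n$ of a kernel. We fix $q>1$ and
$\theta\in[0,\frac\pi2)$ such that $\pi-\theta<\frac{q\pi}2$. Note that
$\theta=0$ is allowed when $q>2$. The constants $C$ and $C_0$ in this
section depend only on $d$, $q$ and $\theta$. Let
$$
\Gamma=\{\,1+te^{\pm i\theta}\,;\,t\ge0\,\}.
$$
Then $\re y\ge1$ and $\re y\ge|y|\cos\theta$ for $y\in\Gamma$.

\begin{lemma}\label{LemNu}
For every $M\in\mathbf N$ there is a complex measure $\nu_M$ on $\Gamma$
such that
\begin{equation}\label{Nu1}
\int y^j\,d\nu_M(y)=\delta_{j,0}\qquad\text{for all integers }j\ge-M,
\end{equation}
and, with $j_+=\max(j,0)$,
\begin{equation}\label{Nu2}
\int|y|^j\,d|\nu_M|(y)\le C^{M+j_++1}\Big(1+\frac{j_+}{M+1}\Big)^{qj_+},
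\qquad j\in\mathbf R.
\end{equation}
\end{lemma}

\begin{proof}
The sector $\Omega=\{\,y\,;\,|\arg(1-y)|<\pi-\theta\,\}$ contains the open
unit disc and has boundary $\Gamma$. The function
$$
E(y)=\exp\big(-(M+1)(1-y)^{1/q}\big)
$$
is analytic in $\Omega$. There it satisfies
$|E(y)|\le\exp(-c(M+1)|1-y|^{1/q})$, where $c=\cos((\pi-\theta)/q)>0$.

Let $P$ be the Taylor polynomial of degree $M$ of $1/E$ at the origin.
Since $|1/E|\le e^{2(M+1)}$ in the unit disc, Cauchy's inequalities give
$$
|P(y)|\le(M+1)e^{2(M+1)}|y|^M,\qquad|y|\ge1.
$$
Put $d\nu_M=(2\pi iy)^{-1}E(y)P(y)\,dy$ on the positively oriented boundary
of $\Omega$. If $\theta=0$, both edges of the cut $[1,\infty)$ are included.
By the decay of $E$, the integral in \eqref{Nu1} equals the residue of
$E(y)P(y)y^{j-1}$ at the origin. As $EP=1+O(y^{M+1})$, this gives
\eqref{Nu1}.

Since $|y|\ge1$ on $\Gamma$, it suffices to prove \eqref{Nu2} for $j\ge0$.
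Its left-hand side is at most
$$
C^{M+1}\int_0^\infty(1+t)^{M+j}e^{-c(M+1)t^{1/q}}\,dt.
$$
Split the exponential into three equal factors. The first has a bounded
integral, and the second times $(1+t)^M$ is at most $C^M$. The third times
$(1+t)^j$ is at most $C^j(1+j/(M+1))^{qj}$, because
$\sup_tt^je^{-At^{1/q}}=(qj/(eA))^{qj}$.
\end{proof}

\begin{lemma}\label{LemQ}
Let $K$ be a formal series and $m,n\in\mathbf N$. There is a polynomial
$Q(z,w)$, homogeneous of degree $m$ in $z$ and $n$ in $\overline w$, such that
\begin{equation}\label{Q1}
\int Q(w,w)e_\beta(w)\overline{e_\alpha(w)}\,d\mu(w)=c(K;\alpha,\beta),
\qquad|\alpha|=m,\ |\beta|=n,
\end{equation}
and
\begin{equation}\label{Q2}
\|Q\|_{m,n}\le\|Q(w,w)\|_{L^2(\mu)}\le\|K\|_{m,n}.
\end{equation}
\end{lemma}

\begin{proof}
The functions $e_\alpha\overline{e_\beta}$ are linearly independent in
$L^2(\mu)$, so \eqref{Q1} has a unique solution. For $|\alpha|=m$ and
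$|\beta|=n$, the complex Hermite polynomial
$$
H_{\alpha,\beta}=(-1)^{m+n}(\alpha!\beta!)^{-1/2}
e^{|w|^2}\overline\partial{}^\alpha\partial^\beta e^{-|w|^2}
$$
equals $e_\alpha\overline{e_\beta}$ plus terms of lower degree. If $p$ is a
polynomial in $(w,\overline w)$ of degree at most $m+n$, then integration by
parts shows that $(p,H_{\alpha,\beta})_{L^2(\mu)}$ is the coefficient of
$e_\alpha\overline{e_\beta}$ in $p$. Hence these $H_{\alpha,\beta}$ are
orthonormal, and Bessel's inequality gives the first part of \eqref{Q2}. The
second part now follows from
$$
\|Q(w,w)\|_{L^2(\mu)}^2=\sum\overline{c(Q;\alpha,\beta)}\,c(K;\alpha,\beta)
\le\|Q\|_{m,n}\|K\|_{m,n}.\qedhere
$$
\end{proof}

Let $N=m+n$, $\min(m,n)\le M\le N$ and $\tau\ge1$. With $Q$ as in Lemma
\ref{LemQ}, we define
\begin{equation}\label{Block}
a_{m,n}(z,w)=Q(z,w)\int_\Gamma(\tau y)^{-N-d}
\exp\Big(\Big(1-\frac1{\tau y}\Big)(z,w)\Big)\,d\nu_M(y)
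\end{equation}
and
$$
I_{m,n}(\alpha,\beta)=\int|a_{m,n}(w,w)e_\alpha(w)e_\beta(w)|\,d\mu(w).
$$

\begin{prop}\label{PropBlock}
The symbol $a_{m,n}$ is entire, and the following is true:
\begin{enumerate}
\item $|a_{m,n}(z,w)|\le C^{N+1}\tau^{-N}\|K\|_{m,n}
(m!n!)^{-1/2}|z|^m|w|^ne^{|z||w|}$;
\item $c(a_{m,n};\alpha,\beta)=0$ unless $|\alpha|-m=|\beta|-n\ge0$, and
$$
|c(a_{m,n};\alpha,\beta)|\le C_0^{N+1}\tau^{-(N+1)/2}\|K\|_{m,n};
$$
\item if $L=|\alpha+\beta|$ and $j=(L-N)/2$, then
$$
I_{m,n}(\alpha,\beta)\le\|K\|_{m,n}\binom L{|\alpha|}^{1/2}
(\cos\theta)^{-\frac{N+L}2-d}\,\tau^j\int|y|^j\,d|\nu_M|(y);
$$
\item $\int a_{m,n}(w,w)e_\beta\overline{e_\alpha}\,d\mu$ equals
$c(K;\alpha,\beta)$ if $(|\alpha|,|\beta|)=(m,n)$, and is zero otherwise.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\zeta=\tau y$ and $\rho=1-1/\zeta$. Since $\re\zeta\ge1$,
\begin{equation}\label{rho}
1-|\rho|^2=\frac{2\re\zeta-1}{|\zeta|^2}\ge\re\frac1\zeta
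\ge\frac{\cos\theta}{|\zeta|}.
\end{equation}
In particular $|\rho|<1$, so $a_{m,n}$ is entire. Now (1) follows from
\eqref{Nu2}, \eqref{Q2}, the Cauchy--Schwarz inequality and
$\sum_{|\alpha|=m}|e_\alpha(z)|^2=|z|^{2m}/m!$.

Let $|\alpha|=m$ and $|\beta|=n$. The only non-zero coefficients of
$e_\alpha(z)e_\beta(\overline w)e^{\rho(z,w)}$ have indices
$(\alpha+\gamma,\beta+\gamma)$, and they are
$$
\binom{\alpha+\gamma}\gamma^{1/2}\binom{\beta+\gamma}\gamma^{1/2}\rho^{|\gamma|}.
$$
We have $\binom{\alpha+\gamma}\gamma x^{|\gamma|}(1-x)^{|\alpha|}\le1$ for
$0\le x\le1$. Hence these coefficients are bounded by
$(1-|\rho|)^{-N/2}\le(2|\zeta|/\cos\theta)^{N/2}$. The coefficients of $Q$
have $\ell^1$ norm at most $d^{N/2}\|K\|_{m,n}$, and
$|\zeta|^{-N/2-d}\le\tau^{-(N+1)/2}$. Together with \eqref{Nu2} this gives (2).

Next let $\alpha$ and $\beta$ be arbitrary. By \eqref{rho},
$$
|a_{m,n}(w,w)|e^{-|w|^2}\le|Q(w,w)|\int_\Gamma|\zeta|^{-N-d}
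e^{-|w|^2\cos\theta/|\zeta|}\,d|\nu_M|(y).
$$
The function $|Qe_\alpha e_\beta|$ is homogeneous of degree $N+L$, so a
dilation gives
$$
I_{m,n}(\alpha,\beta)\le(\cos\theta)^{-\frac{N+L}2-d}
\int|\zeta|^j\,d|\nu_M|(y)\int|Qe_\alpha e_\beta|\,d\mu.
$$
Now (3) follows from the Cauchy--Schwarz inequality, \eqref{Q2} and
$\|e_\alpha e_\beta\|_{A^2}^2=\binom{\alpha+\beta}\alpha\le\binom L{|\alpha|}$.

The substitution $w\mapsto e^{it}w$ shows that the integral in (4) vanishes
unless $(|\alpha|,|\beta|)=(m+j,n+j)$ for some integer $j$. In that case
$j\ge-\min(m,n)\ge-M$, and $p=Qe_\beta\overline{e_\alpha}$ is homogeneous of
degree $2(N+j)$. By dilation and analytic continuation,
$$
\pi^{-d}\int p\,e^{-|w|^2/\zeta}\,d\lambda=\zeta^{N+j+d}\int p\,d\mu,
\qquad\re\zeta>0.
$$
Fubini's theorem applies by the proof of (3). Hence the integral in (4)
equals $\tau^j\int y^j\,d\nu_M\int p\,d\mu$, and (4) follows from
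\eqref{Nu1} and \eqref{Q1}.
\end{proof}

We may assume that $C_0\ge1$, and we put $\tau_0=4C_0^2$. In the next lemma,
$M$ and $\tau$ in \eqref{Block} may depend on $(m,n)$.

\begin{lemma}\label{LemSum}
Suppose that for some constant $A$ and all $m,n$,
\begin{equation}\label{Adm}
\tau\ge\tau_0\qquad\text{and}\qquad\|K\|_{m,n}\le A^{N+1}\tau^N.
\end{equation}
Then $a=\sum a_{m,n}$ is entire and is dominated by $K$. Let
$$
I(\alpha,\beta)=\sum_{m-n=|\alpha|-|\beta|}I_{m,n}(\alpha,\beta).
$$
If $F$ and $G$ are entire and
\begin{equation}\label{Summ}
\sum_{\alpha,\beta}I(\alpha,\beta)|c(F;\beta)c(G;\alpha)|<\infty,
\end{equation}
then \eqref{Trunc} tends to
$\sum c(K;\alpha,\beta)c(F;\beta)\overline{c(G;\alpha)}$ as $R\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{Adm} and Proposition \ref{PropBlock} (1), the series
$\sum|a_{m,n}|$ converges locally uniformly. By (2) in that proposition, the
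coefficients of $a_{m,n}$ are bounded by $2^{-N-1}\|K\|_{m,n}$. The blocks
which contribute to $c(a;\alpha,\beta)$ are
$(m,n)=(|\alpha|-j,|\beta|-j)$ with $j\ge0$, and these have distinct $N$.
Hence $a$ is dominated by $K$.

On the ball $|w|\le R$ we may integrate the series for $a$, $F$ and $G$
termwise. The terms with $m-n\ne|\alpha|-|\beta|$ vanish by the
substitution $w\mapsto e^{it}w$. The remaining terms are bounded by
$I_{m,n}(\alpha,\beta)|c(F;\beta)c(G;\alpha)|$, uniformly in $R$. The result
follows from dominated convergence and Proposition \ref{PropBlock} (4).
\end{proof}

\section{Anti-Wick representations of operators and forms}\label{sec3}

In this section we prove our main results. Let $\Pi$ be the rank one
projection $\Pi F(z)=z_1\,\partial_1F(0)$. It is continuous on each of the
spaces in \eqref{Spaces}.

\begin{thm}\label{ThmMain}
Let $V$ be any of the spaces in \eqref{Spaces}, and let $T\in\cL(V)$. Then
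there is an entire symbol $a\in\cB_V$ such that the following is true:
\begin{enumerate}
\item $\awR(a)F\to TF$ coefficientwise as $R\to\infty$, for every $F\in V$;
\item the convergence is locally uniform on $\cc d$ for every polynomial $F$;
\item if $s<\flat_1$, then it is locally uniform for every $F\in V$.
\end{enumerate}
If $s\ge\flat_1$, then there is no locally integrable symbol $a$ such that
$\awR(a)F\to\Pi F$ locally uniformly for every $F\in V$.
\end{thm}

\begin{thm}\label{ThmForms}
Let $V_1$ and $V_2$ be small spaces. Then the following conditions are
equivalent:
\begin{enumerate}
\item $q(V_1)+q(V_2)>1$;
\item for every jointly continuous sesquilinear form $\Lambda$ on
$V_1\times V_2$ there is an entire symbol $a$, dominated by the kernel of
$\Lambda$, such that
\begin{equation}\label{Form}
\Lambda(F,G)=\lim_{R\to\infty}\int_{|w|\le R}a(w,w)F(w)\overline{G(w)}\,d\mu(w)
\end{equation}
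for all $F\in V_1$ and $G\in V_2$;
\item there is a locally finite complex measure $\eta$ on $\cc d$ such that
$$
(\Pi F,G)_{A^2}=\lim_{R\to\infty}\int_{|w|\le R}F\overline G\,d\eta,
\qquad F\in V_1,\ G\in V_2.
$$
\end{enumerate}
If these conditions hold and $V_1=V_2$, then $a$ in {\rm(2)} can be chosen
such that the integrand in \eqref{Form} is integrable over $\cc d$ for all
$F,G\in V_1$.
\end{thm}

For the proofs we need regular majorants of continuous seminorms.

\begin{lemma}\label{LemU}
Let $V$ be small, let $p$ be a continuous seminorm on $V$, and let $h\ge1$.
Suppose that $q_0=0$ or $0<q_0<q(V)$. Then there are numbers
$1=u_0\le u_1\le u_2\le\cdots$ such that $U_n=n!^{q_0}u_1\cdots u_n$ satisfies
$p(e_\alpha)\lesssim h^{-|\alpha|}U_{|\alpha|}$ and
\begin{equation}\label{Usum}
\sum_\alpha H^{|\alpha|}U_{2|\alpha|}^{1/2}|c(F;\alpha)|<\infty,
\qquad F\in V,\ H>0.
\end{equation}
\end{lemma}

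\begin{proof}
We may assume that $h=1$, since $u_k$ can afterwards be replaced by $hu_k$
for $k\ge1$. Let $p_n=\max_{|\alpha|=n}p(e_\alpha)$. If $V=\cA_0$, then it
suffices to take $u_k\ge p_k$ for $k\ge1$.

Otherwise, let $\rho_r(k)=rk^{1/(2\sigma)-q_0}$ if $s=\flat_\sigma$, and
$\rho_r(k)=\exp(rk^{1/(2s)-1})$ if $s$ is real. This is non-decreasing in
$k\ge1$ and in $r$. In the Roumieu case it tends to infinity with $k$. Put
$$
\omega_r(n)=n!^{q_0}\rho_r(1)\cdots\rho_r(n).
$$
Then $\omega_r=\vartheta_r$ if $s=\flat_\sigma$, and
$\vartheta_{2sr}\le\omega_r\lesssim\vartheta_{2r}$ if $s$ is real.

In the Beurling case, $p_n\lesssim\omega_r(n)$ for some $r\ge1$, and we take
$u_k=\rho_r(k)$.

In the Roumieu case, $p_n/\omega_r(n)\to0$ for every $r>0$. Hence there is a
non-increasing sequence $r_n\to0$ with $p_n\le\omega_{r_n}(n)$ for $n\ge1$.
Take
$$
u_k=\max\big(1,\rho_{r_1}(1),\dots,\rho_{r_k}(k)\big).
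$$
Then $u_k\ge\rho_{r_n}(k)$ for $k\le n$, so $U_n\ge p_n$ for $n\ge1$. For
each $r$ we also have $u_k\le\rho_r(k)$ for all large $k$.

Thus $U_n\lesssim\vartheta_r(n)$ for every $r$ in the Roumieu case, and for
some $r$ in the Beurling case. By \eqref{W},
$U_{2n}^{1/2}\lesssim\vartheta_{br}(n)$. Since $V$ is small, this gives
\eqref{Usum}.
\end{proof}

The monotonicity of $u_k$ gives
\begin{equation}\label{LogC}
u_n^j\le\frac{u_1\cdots u_{n+j}}{u_1\cdots u_n}\quad(j\ge-n),\qquad
U_mU_n\le U_{m+n}\le(U_{2m}U_{2n})^{1/2}.
\end{equation}
In particular, $U_n\le U_{2n}^{1/2}$.

\begin{proof}[Proof of Theorem \ref{ThmForms}]
Suppose that (1) holds. For $i=1,2$, choose $q_i$ which is allowed as $q_0$
in Lemma \ref{LemU} for $V_i$, such that $q=q_1+q_2>1$. Fix $\theta$ as in
Section \ref{sec2}. Let $K$ be the kernel of $\Lambda$. In \eqref{Block} we
take
$$
M=N,\qquad\tau=\tau_0(N+1)^qx,
$$
where $x=x_{m,n}\ge1$ is chosen below. Let $L=|\alpha+\beta|$ and
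$j=(L-N)/2$. Since $j_+\le L/2$,
\begin{multline*}
(N+1)^{qj}\Big(1+\frac{j_+}{N+1}\Big)^{qj_+}
\le(N+1)^{-qN/2}(N+L+1)^{qL/2}\\
\le\big(e^{N+L+1}L!/N!\big)^{q/2}.
\end{multline*}
Hence Proposition \ref{PropBlock} (3) and \eqref{Nu2} give
\begin{equation}\label{Key}
I_{m,n}(\alpha,\beta)\le C_1^{N+L+1}\|K\|_{m,n}\,x^{(L-N)/2}(L!/N!)^{q/2},
\end{equation}
where $C_1\ge1$ depends only on $d$, $q$ and $\theta$.

Let $h=2^{q+1}C_1$. There are continuous seminorms $p_i$ on $V_i$ with
$|\Lambda(F,G)|\le p_1(F)p_2(G)$. We apply Lemma \ref{LemU} to these, with
$h\sqrt d$ in place of $h$. This gives $U_n=n!^{q_1}u_1\cdots u_n$ for $V_1$
and $W_m=m!^{q_2}v_1\cdots v_m$ for $V_2$, such that
$$
\|K\|_{m,n}\lesssim h^{-N}W_mU_n.
$$
Take $x=v_mu_n$. Then $W_mU_n\le\tau^N$, so \eqref{Adm} holds.

Let $(|\alpha|,|\beta|)=(m+j,n+j)$. We claim that
\begin{equation}\label{Fact}
(L!/N!)^{1/2}\le2^{N+L}(k+j)!/k!\qquad\text{for }k=m\text{ and }k=n.
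\end{equation}
If $j\ge0$, then $L!/N!\le2^L(2j)!\le4^Lj!^2$ and $j!\le(k+j)!/k!$. If
$j=-i<0$, then $N!/L!\ge i!^2$ and $k!/(k-i)!\le2^Ni!$. This proves
\eqref{Fact}. By \eqref{LogC}, \eqref{Key} and \eqref{Fact},
$$
I_{m,n}(\alpha,\beta)\lesssim(2^qC_1)^{N+L}h^{-N}W_{|\alpha|}U_{|\beta|}
\le2^{-N}h^LW_{|\alpha|}U_{|\beta|}.
$$
Summation over $j$ gives $I(\alpha,\beta)\lesssim h^LW_{|\alpha|}U_{|\beta|}$.
By \eqref{Usum}, condition \eqref{Summ} holds for all $F\in V_1$ and
$G\in V_2$. Now (2) follows from Lemma \ref{LemSum}.

If $V_1=V_2$, then we may take $q_1=q_2$, $p_1=p_2$ and $W=U$. We now choose
$x=u_N^2$ instead. We have $\|K\|_{m,n}\lesssim h^{-N}U_N$ and
$U_N\le\tau^N$, so \eqref{Adm} holds. By \eqref{LogC} and \eqref{Key},
$$
I_{m,n}(\alpha,\beta)\lesssim C_1^{N+L}h^{-N}U_L
\le2^{-N}C_1^L(U_{2|\alpha|}U_{2|\beta|})^{1/2}
$$
for \emph{all} $m,n,\alpha,\beta$. Therefore
$$
\sum_{m,n,\alpha,\beta}I_{m,n}(\alpha,\beta)|c(F;\beta)c(G;\alpha)|<\infty,
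\qquad F,G\in V_1.
$$
This gives both \eqref{Summ} and the asserted integrability.

It is clear that (2) implies (3). Suppose finally that (3) holds and that
$q(V_1)+q(V_2)\le1$. The space $V_i$ contains the Fr\'echet space $X_i$ of
all $F$ with
$$
\sup_\alpha r^{|\alpha|}|\alpha|!^{q(V_i)}|c(F;\alpha)|<\infty
\qquad\text{for every }r>0.
$$
The forms $\Lambda_R(F,G)=\int_{|w|\le R}F\overline G\,d\eta$, $R\ge0$, are
continuous and pointwise bounded on $X_1\times X_2$. By the
Banach--Steinhaus theorem for bilinear maps they are equicontinuous. Hence
$|\Lambda_R(e_\alpha,e_\alpha)|\le C^{|\alpha|+1}|\alpha|!$ for some $C$ which
is independent of $R$. Put
$$
g_k(R)=\int_{|w|\le R}|w|^{2k}\,d\eta
=k!\sum_{|\alpha|=k}\Lambda_R(e_\alpha,e_\alpha).
$$
After enlarging $C$, we have
$$
|g_k(R)|\le C^{k+1}k!^2\qquad\text{and}\qquad
\lim_{R\to\infty}g_k(R)=\delta_{k,1}.
$$
For $R>0$ and $k\ge1$, an integration by parts gives
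$$
-g_0(R)=\int_{(R,\infty)}t^{-2k}\,dg_k(t)
=-R^{-2k}g_k(R)+2k\int_R^\infty t^{-2k-1}g_k(t)\,dt.
$$
Thus $|g_0(R)|\le2C^{k+1}k!^2R^{-2k}$. Taking $k$ to be the integer part of
$R/(e\sqrt C)$, we get $|g_0(R)|\lesssim e^{-\varepsilon R}$ for some
$\varepsilon>0$.

Another integration by parts gives
$$
g_k(R)=R^{2k}g_0(R)-2k\int_0^Rt^{2k-1}g_0(t)\,dt,
$$
so $2k\int_0^\infty t^{2k-1}g_0(t)\,dt=-\delta_{k,1}$ for $k\ge1$. It follows
that
$$
\int_0^\infty g_0(t)\sin(\xi t)\,dt=-\xi/2
$$
for $|\xi|<\varepsilon$. The left-hand side is analytic in the strip
$|\operatorname{Im}\xi|<\varepsilon$, so the identity holds for all real
$\xi$. This is impossible, since the left-hand side is bounded on
$\mathbf R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Let $K\in\cB_V$ be the kernel of $T$. Suppose first that $s<\flat_1$. The
form $(TF,G)_{A^2}$ is jointly continuous on $V\times\cA_{\flat_1}$, and
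$q(V)+q(\cA_{\flat_1})>1$. Theorem \ref{ThmForms} gives an entire symbol $a$
for which (1)--(3) hold, and $a\in\cB_V$ by Lemma \ref{LemDom}.

Now let $s\ge\flat_1$. Then $V\supseteq\cA_{0,\flat_1}$ and
$q(\cA_{0,\flat_1})+q(\cA_{\flat_1})=1$. The assertion about $\Pi$ therefore
follows from Theorem \ref{ThmForms}.

It remains to prove (1) and (2) for $s\ge\flat_1$. By \eqref{B},
$\|K\|_{m,n}\lesssim\vartheta_r(n)$ for every $r$ in the Roumieu case, and
for some $r$ in the Beurling case. Also
$\vartheta_r(n)\le C_r^{n+1}n!^{1/2}$. This time we take
$$
q=3,\qquad\theta=0,\qquad M=\min(m,n),\qquad\tau=\tau_0(N+1).
$$
Then \eqref{Adm} holds. By Lemmas \ref{LemSum} and \ref{LemDom}, the symbol
$a=\sum a_{m,n}$ is entire and belongs to $\cB_V$.

Let $k=\min(|\alpha|,|\beta|)$ and $L=|\alpha+\beta|$. The blocks in
$I(\alpha,\beta)$ are $(m,n)=(|\alpha|-j,|\beta|-j)$ with $j\le k$, and for
these $M=k-j$. Since $\binom Lk\le(L+1)^k$, Proposition \ref{PropBlock} (3)
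gives
$$
I_{m,n}(\alpha,\beta)\lesssim(L+1)^{k/2}\vartheta_r(|\beta|-j)\,
\tau^j\int|y|^j\,d|\nu_{k-j}|(y).
$$
For $0\le j\le k$ we have $\tau\le\tau_0(L+1)$, and
$\vartheta_r(|\beta|-j)\lesssim\vartheta_{br}(|\beta|)$ by \eqref{W}. For
$j=-i<0$ we have $\tau^j\le1/i!$, so \eqref{W} and \eqref{Nu2} give
$$
I_{m,n}(\alpha,\beta)\lesssim(L+1)^{k/2}\vartheta_{br}(|\beta|)\,
C^{k+i+1}\vartheta_{br}(i)/i!,
$$
which is summable in $i$. Altogether,
$$
I(\alpha,\beta)\le C_{k,r}(L+1)^{2k}\vartheta_{br}(|\beta|).
$$
If $F$ or $G$ is a polynomial, then $k$ is bounded in \eqref{Summ}. Hence
\eqref{Summ} holds for $F\in V$ and $G\in\cA_0$, where in the Roumieu case
we choose $r$ small depending on $F$. It also holds for $F\in\cA_0$ and
$G\in\cA_{\flat_1}$. By Lemma \ref{LemSum}, these two facts give (1) and (2).
\end{proof}

\begin{rem}
The improper integral in Theorem \ref{ThmMain} cannot be avoided. Suppose
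that $a(w,w)e^{r|w|}\in L^1(\mu)$ for every $r$, which is the condition used
for \eqref{AW} in \cite{To21}, and that $\aw(a)=\Pi$ on polynomials. By
dominated convergence, Theorem \ref{ThmForms} (3) would then hold with
$V_1=V_2=\cA_{\flat_1}$. This is false, since $q(V_1)+q(V_2)=1$.
\end{rem}

\begin{rem}
By Theorem \ref{ThmMain} and the Banach--Steinhaus and closed graph
theorems, $\cL(V)$ is exactly the set of all $\aw(a)$, with $a\in\cB_V$
entire, which are defined on $V$ and map $V$ into itself.

For $s>0$, the last requirement does not follow from $a\in\cB_V$. Indeed,
take $V_1=V_2=\cA_0$ and $x=u_N^2$ in the proof of Theorem \ref{ThmForms}.
Then $K$ is arbitrary, and $u_N$ may grow as fast as we please. By
Proposition \ref{PropBlock} (2) we can arrange that $a$ is dominated by a
series with block norms $O(\exp(-e^{m+n}))$. So \emph{every} matrix is
represented on polynomials by an entire symbol which belongs to all $\cB_V$
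with $s>0$.
\end{rem}

\section{Transitions between Wick and anti-Wick symbols}\label{sec4}

In this section we find the optimal replacement for $\cC_V$ in
\eqref{Toft}, for all orders. As in \cite{To21}, let
$\cT_t^*=\exp(t\sum\partial_{z_j}\overline\partial_{w_j})$, that is,
\begin{equation}\label{Tt}
c(\cT_t^*a;\alpha,\beta)=\sum_\gamma
\binom{\alpha+\gamma}\gamma^{1/2}\binom{\beta+\gamma}\gamma^{1/2}
t^{|\gamma|}c(a;\alpha+\gamma,\beta+\gamma).
\end{equation}
For polynomials $a$ we have Berezin's formula $\aw(a)=\op(\cT_1^*a)$.
Following \cite{To21}, we use it to define $\aw(a)$ for every formal series
such that \eqref{Tt} converges absolutely for $t=1$.

If such an $a$ is entire, then the two definitions of $\aw(a)$ agree on
polynomials. This follows by monotone and dominated convergence, because
the integrals
$\int_{|w|\le R}e_{\alpha'}\overline{e_{\beta'}}e_\beta\overline{e_\alpha}\,d\mu$
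are non-negative and non-decreasing in $R$.

\begin{defn}
The class $\cD_V$ is defined as follows.
\begin{enumerate}
\item If $V$ is small, then $a\in\cD_V$ means that for every $t>0$,
$$
S_t(\alpha,\beta)=\sup_{\gamma\in\nn d}t^{|\gamma|}|c(a;\alpha+\gamma,\beta+\gamma)|
$$
are finite and are the coefficients of an element of $\cB_V$.
\item If $V=\cA_s$ with $\frac12\le s<\infty$ ($V=\cA_{0,s}$ with
$\frac12<s<\infty$), then $\cD_V$ consists of the entire symbols with
$|a(z,w)|\lesssim e^{r(|z|+|w|)^{1/s}}$ for every (some) $r>0$.
\item If $V=\cA_{0,\infty}$, then $\cD_V$ consists of the polynomials.
\end{enumerate}
\end{defn}

\begin{thm}\label{ThmD}
Let $V$ be any of the spaces in \eqref{Spaces}. Then the following is true:
\begin{enumerate}
\item $\cT_t^*$ is bijective on the solid space $\cD_V$ for every
$t\in\mathbf C$, and
$$
\aw(\cD_V)=\op(\cD_V)\subseteq\cL(V);
$$
\item if $X$ is a solid set of series for which \eqref{Tt} converges at
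$t=1$, and $\aw(X)\subseteq\op(X)\subseteq\cL(V)$, then $X\subseteq\cD_V$;
\item if $V$ is small, then $\cC_V\subsetneq\cD_V\subsetneq\cB_V$;
\item the functional $a\mapsto(\aw(a)1,1)_{A^2}$ on polynomials has no
continuous extension to $\cB_V$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $a_+$ be the series with coefficients $|c(a;\alpha,\beta)|$. Let $\cD$ be
the set of all $a$ such that, for every $t\ge0$, the coefficients of
$\cT_t^*a_+$ are finite and $\op(\cT_t^*a_+)\in\cL(V)$. Since $\cB_V$ is
solid and $e^{(z,w)}$ has non-negative coefficients, $\cD$ is a solid space
and $\op(\cD)\subseteq\cL(V)$.

The identity $\cT_t^*\cT_{t'}^*=\cT_{t+t'}^*$ holds for non-negative series
and parameters by Tonelli's theorem. It then holds on $\cD$ for complex
parameters by Fubini's theorem. As $\cT_t^*a$ is majorized by
$\cT_{|t|}^*a_+$, we get (1) with $\cD$ in place of $\cD_V$. If $X$ is as in
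(2), then $\cT_1^*X\subseteq X$, since $\op$ is injective. Hence
$\cT_k^*a_+\in X$ for all $a\in X$ and $k\in\mathbf N$, and so
$X\subseteq\cD$. For (1) and (2) it remains to prove that $\cD=\cD_V$.

If $V$ is small, then $a\in\cD$ means that $\cT_t^*a_+\in\cB_V$ for every
$t\ge0$. In this case $\cD=\cD_V$ follows from
$$
S_t(\alpha,\beta)\le c(\cT_t^*a_+;\alpha,\beta)
\le2^{d+|\alpha+\beta|/2}S_{4t}(\alpha,\beta).
$$

Suppose that $V$ is not small. Below, ``every (some)'' refers to the Roumieu
(Beurling) case. Write $a_+=\sum p_{\alpha,\beta}z^\alpha\overline w^\beta$
and $\Phi(\rho)=\sum p_{\alpha,\beta}\rho^{|\alpha+\beta|}$. For $s<\infty$,
Cauchy's inequalities show that $a\in\cD_V$, if and only if
$\Phi(\rho)\lesssim e^{r\rho^{1/s}}$ for every (some) $r$. The kernel $K$ of
$\op(a_+)$ is given by
\begin{equation}\label{Kp}
c(K;\alpha,\beta)=\sum_{\gamma\le\alpha,\beta}
p_{\alpha-\gamma,\beta-\gamma}\sqrt{\alpha!\beta!}/\gamma!.
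\end{equation}

Let $a\in\cD$. Then $K\in\cB_V$. With $\gamma=(j,\dots,j)$, $j\ge1$, and
$L=|\alpha+\beta|$, we get
$$
p_{\alpha,\beta}\,j^{L/2}\le c(K;\alpha+\gamma,\beta+\gamma)
\lesssim\vartheta_r(L+dj)
$$
for every (some) $r$. If $s=\infty$, then letting $j\to\infty$ shows that
$p_{\alpha,\beta}=0$ for $L>2r$. If $s<\infty$, then
$\vartheta_r(L+dj)\le e^{rL+r(dj)^{1/(2s)}}$. The choice
$j=\lceil(2e^r\rho)^2\rceil$ now gives
$\Phi(\rho)\lesssim\exp(4dre^{2r}\rho^{1/s})$. Thus $a\in\cD_V$ in both cases.

Conversely, let $a\in\cD_V$. For monomials and $t\ge0$ we have
$$
\cT_t^*a(z,w)=\int a(z+\sqrt t\,u,w+\sqrt t\,u)\,d\mu(u).
$$
Hence the function $\Phi$ belonging to $\cT_t^*a_+$ is at most
$\int\Phi(\rho+\sqrt t\,|u|)\,d\mu(u)$. It follows that
$\cT_t^*a_+\in\cD_V$, where for $s=\frac12$ we use that $r$ is arbitrarily
small. So it suffices to prove that $K\in\cB_V$ whenever $a\in\cD_V$.

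Let $k=||\alpha|-|\beta||$ and $L=|\alpha+\beta|$. In \eqref{Kp} we have
$L-2|\gamma|\ge k$ and $\sqrt{\alpha!\beta!}/\gamma!\le L^{(L-2|\gamma|)/2}$.
Therefore
$$
c(K;\alpha,\beta)\le e^{-k}\Phi(e\sqrt L)\lesssim e^{-k}\vartheta_r(L)
$$
for every (some) $r$. Since $|\alpha|\le L\le2|\beta|+k$ and $s\ge\frac12$,
$$
\vartheta_{r_2}(|\alpha|)\,c(K;\alpha,\beta)
\lesssim\vartheta_{2(r+r_2)}(|\beta|)\,e^{-k}\vartheta_{r+r_2}(k).
$$
The product $e^{-k}\vartheta_{r+r_2}(k)$ is bounded if $s>\frac12$ or
$r+r_2\le1$. This gives $K\in\cB_V$, and (1) and (2) follow.

Next we prove (3). Clearly $\cD_V\subseteq\cB_V$, and
$e^{(z,w)}\in\cB_V\setminus\cD_V$. Let $a\in\cC_V$. For $s=0$ it is clear
that $a\in\cD_V$. For $s>0$, \eqref{W} and \eqref{B} give
$$
|c(a;\alpha+\gamma,\beta+\gamma)|\lesssim
\frac{\vartheta_{br_1}(|\beta|)}{\vartheta_{r_2/b}(|\alpha|)}\cdot
\frac{\vartheta_{br_1}(|\gamma|)}{\vartheta_{r_2/b}(|\gamma|)}.
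$$
The last quotient is $O(t^{-|\gamma|})$ if $r_1$ is small enough (if $r_2$ is
large enough). Hence $\cC_V\subseteq\cD_V$.

To see that this inclusion is strict, suppose first that $q(V)=\infty$. Take
$c(a;\alpha,\beta)=\delta_{\alpha,\beta}/\alpha!$. Then $S_t$ is bounded and
diagonal, so $a\in\cD_V$. The coefficients decay too slowly for $a$ to be in
$\cC_V$.

If $q=q(V)<\infty$, then $V$ is defined by the weights $r^nn!^q$. Let $a$
depend only on $(z_1,w_1)$, with coefficients $(n!/m!)^q$ at the indices
$(m,n)$ with $m=2n$ (with $n=2m$), and zero elsewhere. Then $a\notin\cC_V$,
since $r_1^nr_2^{-2n}$ (respectively $r_1^{2m}r_2^{-m}$) tends to zero for
small $r_1$ (large $r_2$). On the other hand, the coefficient at $(m+j,n+j)$
vanishes unless $m=2n+j$ (unless $n=2m+j$). We also have
$(n+j)!/(m+j)!\le2^{n+j}n!/m!$. Hence $S_t$ is supported in $m\ge n$ (in
$n\ge m$), and
$$
S_t(m,n)\le C_t^{\max(m,n)}(n!/m!)^q.
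$$
This gives $a\in\cD_V$.

Finally, the polynomials
$a_k=\sum_{|\gamma|\le k}e_\gamma(z)e_\gamma(\overline w)$ form a bounded
sequence in $\cB_V$, while $(\aw(a_k)1,1)_{A^2}=\binom{k+d}d\to\infty$. This
gives (4).
\end{proof}

\section{Applications to Toeplitz operators on $\rr d$}\label{sec5}

In this section we transfer Theorem \ref{ThmForms} to the Pilipovi\'c spaces
$\cH=\mathfrak V_d^{-1}V$. Here $\mathfrak V_d$ is the Bargmann transform,
which maps the Hermite function $h_\alpha$ to $e_\alpha$. Let $V_\phi$ be the
short-time Fourier transform with window
$\phi(x)=\pi^{-d/4}e^{-|x|^2/2}$. We call $T\colon\cH\to\cH'$ a
\emph{Toeplitz operator} with symbol
$\mathfrak a\in L^1_{\operatorname{loc}}(\rr{2d})$ if
\begin{equation}\label{Toep}
(Tf,g)_{L^2}=\iint\mathfrak a(x,\xi)V_\phi f(x,\xi)\overline{V_\phi g(x,\xi)}\,dxd\xi,
\qquad f,g\in\cH,
\end{equation}
where all the integrals converge absolutely.

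\begin{thm}\label{ThmToep}
The set of Toeplitz operators from $\cH$ to $\cH'$ is equal to
$\cL(\cH,\cH')$, if and only if $s<\flat_1$. In that case every
$T\in\cL(\cH,\cH')$ has a symbol of the form
$$
\mathfrak a(\sqrt2\,x,-\sqrt2\,\xi)=a(z,z),\qquad z=x+i\xi,
$$
with $a$ entire. If $T\in\cL(\cH)$, then $a$ can in addition be chosen in
$\cB_V$.
\end{thm}

\begin{proof}
Let $F=\mathfrak V_df$ and $G=\mathfrak V_dg$. With $w=(x-i\xi)/\sqrt2$ we have
$$
V_\phi f(x,\xi)\overline{V_\phi g(x,\xi)}\,dxd\xi=F(w)\overline{G(w)}\,d\mu(w).
$$
So \eqref{Toep} is the absolutely convergent version of \eqref{Form}.

The space $V$ is a Fr\'echet space or the strong dual of a reflexive
Fr\'echet space. Hence it is barrelled, and separately continuous forms on
$V\times V$ are jointly continuous (see \cite[Chapters 34 and 41]{Tr}). By the
Banach--Steinhaus theorem, every Toeplitz operator thus belongs to
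$\cL(\cH,\cH')$.

If $s<\flat_1$, then $2q(V)>1$. The converse inclusion and the assertions on
$a$ then follow from Theorem \ref{ThmForms} and Lemma \ref{LemDom}. If
$s\ge\flat_1$, then $V\supseteq\cA_{0,\flat_1}$, and Theorem \ref{ThmForms}
shows that $\mathfrak V_d^{-1}\Pi\,\mathfrak V_d$ is not a Toeplitz operator.
\end{proof}

\end{document}
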